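# Completeness of the quasinormal modes of a plasmonic particle of arbitrary smooth shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the full Maxwell equations for a Drude–Lorentz particle $\delta\Omega\subset\mathbb R^3$. For every smooth shape $\Omega$, and every size $\delta$ outside a set of logarithmic capacity zero, the quasinormal modes are complete inside the particle. If the permittivity tends to 1 at high frequency, then for the same sizes the quasinormal mode series sums to the time-domain scattered field, up to an error with any prescribed exponential decay rate. The summation method depends only on the particle, and no low-frequency approximation is made. For small strictly convex particles there are no exceptional sizes and the summation method is explicit.

## 1. Introduction

### 1.1 The problem and previous results

Nanophotonics routinely expands scattered fields in quasinormal modes (QNMs), the outgoing source-free solutions at complex frequencies [La, Sa]. This presupposes that the modes are complete and that their series represents the field.

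The classical expansions of Lax–Phillips and Vainberg (see [DZ]) do not apply to a dispersive particle. Its resonances accumulate at finite frequencies, in particular at the surface plasmon frequency, where $\varepsilon=-1$. Such a point could contribute a signal that no mode accounts for.

To my knowledge, the best previous results are the following.

* Completeness, with series expansions, has been obtained when variables separate: in one dimension [LLY], and for dielectric and dispersive spherical geometries [LLP, JMK].
* Baldassari, Millien and Vanel [BMV] treat scalar waves, and Ammari, Millien and Vanel [AMV] treat Maxwell's equations. In three dimensions both consider small strictly convex particles. They approximate the low-frequency part of the field by finitely many perturbed electrostatic modes. The introduction of [AMV] records that "the density of the linear span of the family of modes has not been shown".
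* Engström and Torshage [ET] prove completeness results for accumulating eigenvalue branches of a class of analytic operator functions. Lee, Ruiz and Yu [LRY] obtain a resonant expansion for a quasi-static nonlocal model.

We prove completeness and a time-domain expansion for the exact modes of the open Maxwell problem, without symmetry, convexity or smallness.

### 1.2 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded open set with $C^\infty$ boundary, not necessarily connected. The particle is $D=\delta\Omega$, in vacuum. The speed of light is 1, and $s=-i\omega$ is the Laplace variable. The permittivity of $D$ is $\varepsilon=1+\chi$, where
$$\chi(s)=\chi_\infty+\sum_{k=1}^{k_0}\frac{f_k}{s^2+\gamma_ks+\omega_k^2},\qquad \chi_\infty,\ \omega_k\ge0,\quad f_k,\ \gamma_k>0 .$$
We assume throughout:

**(H)** The poles of $\varepsilon$ are simple, and the solutions of $\varepsilon(s)=-1$ are simple and non-real.

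For the Drude model $\chi=\omega_p^2/(s^2+\gamma s)$ of [BMV, AMV], this says $\gamma^2<2\omega_p^2$.

Fields on $D$ are extended by zero. A polarization $P\in L^2(D;\mathbb C^3)$ radiates the electric field $-\mathcal G(s)P$, where
$$\mathcal G(s)P=P-\operatorname{curl}\operatorname{curl}(g_s*P),\qquad g_s(x)=\frac{e^{-s|x|}}{4\pi|x|}.$$
Put $q=1/\chi$ and $G_D(s)=1_D\,\mathcal G(s)$. The Lippmann–Schwinger equation gives $P=R(s)E^{\rm in}|_D$, with
$$R(s)=\big(q(s)+G_D(s)\big)^{-1}.$$
This operator is meromorphic outside the finite set
$$\Sigma=\{s\ne0:\ \varepsilon(s)=-1\text{ or }\varepsilon(s)=\infty\}\subset\{\operatorname{Re}s<0\}$$
(Proposition 2.3). Its poles in $\mathbb C\setminus\Sigma$ are the *resonances*. The *QNMs* at a resonance $\lambda$ are the fields
$$E(t)=-\operatorname{Res}_{s=\lambda}\,e^{st}\mathcal G(s)R(s)f(s),\qquad f\text{ holomorphic near }\lambda. \tag{1}$$
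At a simple pole these are the usual outgoing source-free solutions $e^{\lambda t}E_\lambda(x)$. At a multiple pole they include the associated modes, with powers of $t$. The longitudinal modes at the zeros of $\varepsilon$ are also included.

### 1.3 Results

A set is *polar* if it has logarithmic capacity zero. Polar sets have Hausdorff dimension zero.

**Theorem 1 (completeness).** *For every $\Omega$ and $\varepsilon$ as above there is a polar set $\mathcal E\subset(0,\infty)$ with the following property. For $\delta\notin\mathcal E$, the restrictions $E(0)|_D$ of the QNMs at nonzero resonances span a dense subspace of $L^2(D;\mathbb C^3)$. The resonances in some bounded disc already suffice.*

For the time domain we take $\chi_\infty=0$, as in [BMV, AMV]. The equations are
$$\partial_t\Big(E+\sum_kP_k\Big)=\operatorname{curl}H,\qquad \partial_tH=-\operatorname{curl}E,\qquad(\partial_t^2+\gamma_k\partial_t+\omega_k^2)P_k=f_k1_DE .$$
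Consider an incident pulse whose electric field on $D$ is $e(t)$, supported in $0\le t\le t_0$. The scattered field vanishes for $t<0$, and its Laplace transform is
$$\widehat E^{\rm sc}(s)=-\mathcal G(s)R(s)\hat e(s).$$
Let $\alpha=\min_\Sigma|\operatorname{Re}s|>0$. Call $\beta$ *admissible* if $\beta>1+\max_\Sigma|\operatorname{Re}s|$ and no resonance has real part $-\beta$. The second condition excludes only a discrete set.

**Theorem 2 (time-domain expansion).** *Let $\chi_\infty=0$ and $\delta\notin\mathcal E$. There are polynomials $w_{n,\lambda}$, indexed by $n\ge1$ and the resonances $\lambda$ and depending only on the particle, such that:*

1. *For each $\lambda$, $w_{n,\lambda}=1$ for all large $n$.*
2. *For each $n$ and $\beta$, only finitely many $w_{n,\lambda}$ with $\operatorname{Re}\lambda>-\beta$ are nonzero.*
3. *For every ball $\mathbb B\supset D$, every $t_0$ and every admissible $\beta$, there is $C$ such that, for all $n$, all $t\ge0$ and all pulses,*
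$$\Big\|E^{\rm sc}(t)-\sum_{\operatorname{Re}\lambda>-\beta}\operatorname{Res}_{s=\lambda}\big(w_{n,\lambda}(s)e^{st}\widehat E^{\rm sc}(s)\big)\Big\|_{L^2(\mathbb B)}\le C\Big(e^{-\beta t}+\frac{e^{-(\alpha-1/n)t}}{n}\Big)\|e\|_{L^2(0,t_0;H^1(D))}.$$

At a simple pole the summand is the usual modal term multiplied by the number $w_{n,\lambda}(\lambda)$. Thus the accumulation points produce no non-modal signal. In particular, a bounded linear measurement on $L^2(\mathbb B)$ that annihilates all excited modes decays faster than every exponential.

We call $\Omega$ *strictly convex* if it is convex and $\partial\Omega$ has positive definite second fundamental form.

**Theorem 3 (strictly convex particles).** *Let $\Omega$ be strictly convex.*

*(a) The set $\mathcal E$ can be taken disjoint from an interval $(0,\delta_0)$.*

*(b) Let $\chi_\infty=0$. With finitely many exceptions in each bounded interval, every $\delta>0$ has the following property. Each $s_*\in\Sigma$ has a disc $\Delta_*$ around it and a constant $c_*$ with $|c_*|=1$ such that, for admissible $\beta$,*
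$$E^{\rm sc}(t)=\lim_{\eta\downarrow0}\sum_{\operatorname{Re}\lambda>-\beta}\operatorname{Res}_{s=\lambda}\big(w_\eta(s)e^{st}\widehat E^{\rm sc}(s)\big)+O(e^{-\beta t})\quad\text{in }L^2(\mathbb B).$$
*Here $w_\eta(s)=\exp\big(-(\eta c_*/(s-s_*))^5\big)$ in $\Delta_*$, and $w_\eta=1$ outside these discs. The resonances in $\Delta_*$ are grouped in fixed concentric annuli. The limit is uniform in $t\ge0$.*

Proposition 2.3(iii) also explains the apparent absence of high-frequency resonances, which [BMV] observed for the scalar model and left unexplained.

**What is not claimed.** We do not prove that $\mathcal E$ is empty, that the modes form a basis, or that the unweighted series converges. The weights in Theorem 2 are not explicit, and we do not let $\beta\to\infty$ at fixed $t$.

**Method.** The main task is to show that a matrix element of $R$ with no poles near $s_*\in\Sigma$ is holomorphic at $s_*$. In the elliptic cases this follows the method of Keldysh and Lidskii [GK, Li].

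For a general shape the Neumann–Poincaré operator is not elliptic. The natural bound for $\log\|R(s)\|$ is then $O(|s-s_*|^{-1})$, which just fails to exclude a singularity $\exp(c/(s-s_*))$. We improve it to $o(|s-s_*|^{-1})$ on average over $\delta$.

The model for this step is Frostman's theorem that the Möbius shifts of an inner function are Blaschke products outside a polar set of parameters. Related uses of a parameter appear in [Ch] for counting resonances and in [Wa] for dissipative boundary conditions.

## 2. The volume operator

Let $\mathcal H=L^2(\Omega;\mathbb C^3)$, $G=G_\Omega$ and $G_0=G(0)$. Dilation identifies $G_D(s)$ with $G(\delta s)$. The family $G(\sigma)$ is entire, and $G(\sigma)^*=G(\bar\sigma)$. We write $\mu_n(\cdot)$ for singular values and $\|\cdot\|_p$ for Schatten norms.

**Lemma 2.1.** *We have*
$$G(\sigma)=G_0+B^{1/2}N(\sigma)B^{1/2},\qquad N(\sigma)=\sigma^2+\Theta(\sigma).$$
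*Here $B\ge0$ is Hilbert–Schmidt and $\ker B\subset\ker(G_0-I)$. The function $\Theta$ is entire with Hilbert–Schmidt values, and $\Theta(\sigma)=O(\sigma^3)$ at $0$.*

*Proof.* Put $m=\operatorname{curl}P$ and $m'=\operatorname{curl}P'$. These are compactly supported elements of $H^{-1}(\mathbb R^3)$ with mean zero, and
$$\langle G(\sigma)P,P'\rangle=\langle P,P'\rangle-\langle g_\sigma*m,m'\rangle .$$
Expand
$$g_\sigma=g_0-\frac{\sigma}{4\pi}+\frac{\sigma^2|x|}{8\pi}-\sigma^3h_\sigma,\qquad h_\sigma=h_\sigma^{(1)}+|x|^3h_\sigma^{(2)},$$
where $h^{(1)},h^{(2)}$ are entire in $(\sigma,|x|^2)$. The constant term contributes nothing.

Since $-|x|/8\pi$ is a fundamental solution of $\Delta^2$ and $m,m'$ have mean zero, the coefficient of $\sigma^2$ is
$$\langle BP,P'\rangle=\int|\xi|^{-4}\,\hat m\cdot\overline{\hat m'}\,d\xi .$$
Hence $0\le B\le1_\Omega(-\Delta)^{-1}1_\Omega$, and the last operator is Hilbert–Schmidt. If $BP=0$, then $m=0$ and $G_0P=P$.

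Also $\|m\|_{H^{-2}}\le\|B^{1/2}P\|$. So $m=\Gamma B^{1/2}P$ for a bounded map $\Gamma$ from $\mathcal H$ to the elements of $H^{-2}$ supported in $\overline\Omega$.

A smooth cutoff of $h_\sigma$ has Fourier transform $O(\langle\xi\rangle^{-6})$, locally uniformly in $\sigma$. Thus convolution with $h_\sigma$ maps the range of $\Gamma$ into $H^4$ of a ball containing $\overline\Omega$. The embedding of that space into $H^2$ is Hilbert–Schmidt. Take $\Theta(\sigma)=\sigma^3\Gamma^*(h_\sigma*)\Gamma$. ∎

We use the following known facts [CDS, MR]. There is an orthogonal decomposition $\mathcal H=\mathcal H_0\oplus\mathcal H_h\oplus\mathcal H_1$, with projections $\Pi_0,\Pi_h,\Pi_1$, that reduces $G_0$:

* $\mathcal H_0$ consists of the divergence-free fields with zero normal trace, and $G_0=0$ there.
* $\mathcal H_1=\nabla H^1_0(\Omega)$, and $G(\sigma)=I$ there for every $\sigma$.
* $\mathcal H_h$ consists of the gradients of harmonic $H^1$ functions. There $(G_0P)\cdot\mathbf n=(\frac12-K^*)(P\cdot\mathbf n)$, where $K^*$ is the Neumann–Poincaré operator, with kernel $(x-y)\cdot\mathbf n(x)/(4\pi|x-y|^3)$.

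The single layer operator $\mathcal S$, with kernel $g_0(x-y)$, is a positive elliptic classical pseudodifferential operator of order $-1$ on $\partial\Omega$. The operator $K=\mathcal S^{1/2}K^*\mathcal S^{-1/2}$ is self-adjoint on $L^2(\partial\Omega)$ and classical of order $-1$. Its principal symbol is
$$k(x,\xi)=\frac{\mathrm{II}_x(\xi^\perp,\xi^\perp)}{4|\xi|^3},$$
where the second fundamental form $\mathrm{II}$ is positive on spheres.

Put $\Lambda=(1-\Delta_{\partial\Omega})^{1/2}$, and $VP=\mathcal S^{1/2}(P\cdot\mathbf n)$ for $P\in\mathcal H_h$. Then $V:\mathcal H_h\to L^2(\partial\Omega)$ is bounded and bounded below, and $V(G_0-\frac12)=-KV$. So $V$ also intertwines the spectral projections of these two operators.

**Lemma 2.2.** *For $P\in\mathcal H_h$ we have $\|B^{1/2}P\|\le C\|\Lambda^{-1}VP\|$. Consequently*
$$\mu_n(B^{1/2}\Pi_h)\le Cn^{-1/2}. \tag{2}$$

*Proof.* Since $B\le1_\Omega(-\Delta)^{-1}1_\Omega$,
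$$\|B^{1/2}P\|\le C\sup\Big\{\Big|\int_\Omega P\cdot v\Big|:\ \|v\|_{H^1(\Omega)}\le1\Big\}.$$
By regularity for the Neumann problem, $v=v_0+\nabla p$ with $v_0\in\mathcal H_0$ and $\|p\|_{H^2}\le C$. Therefore
$$\Big|\int_\Omega P\cdot v\Big|=|\langle P\cdot\mathbf n,p\rangle_{\partial\Omega}|\le C\|P\cdot\mathbf n\|_{H^{-3/2}}\le C\|\Lambda^{-1}VP\| .$$
Weyl's law on $\partial\Omega$ gives (2). ∎

**Proposition 2.3.** *Let $\delta>0$.*

*(i) $\Sigma\subset\{\operatorname{Re}s<0\}$, and $R$ is meromorphic on $\mathbb C\setminus\Sigma$. Its only possible pole in $\operatorname{Re}s\ge0$ is a simple pole at $0$.*

*(ii) For each $s_*\in\Sigma$ there are radii $\rho_j\downarrow0$, with $\rho_j\le4\rho_{j+1}$, such that $\|R(s)\|\le\exp(\rho_j^{-9/2})$ on $|s-s_*|=\rho_j$.*

*(iii) Let $\chi_\infty=0$. Then $\|R(s)\|=O(|s|^{-2})$ at infinity in each vertical strip. There is $C_0$, independent of $\delta$, such that every resonance with $|\lambda|>C_0$ satisfies*
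$$\delta|\lambda|>1,\qquad\operatorname{Re}\lambda\le-\frac1{C_0\delta}\log\frac{|\lambda|}{C_0\delta}.$$

*Proof.* (i) For $\operatorname{Re}s>0$, $\mathcal G(s)/s$ is the Fourier multiplier $1/s$ on longitudinal fields and $s/(s^2+|\xi|^2)$ on transverse fields. Hence $\operatorname{Re}(G_D(s)/s)\ge0$ for $\operatorname{Re}s\ge0$, $s\ne0$. On the same set $s\chi(s)$ is finite with positive real part, so $\operatorname{Re}(q/s)>0$. Thus $R(s)$ exists there and $s\notin\Sigma$.

The space $\mathcal H_1$ reduces $R$, and $R=(q+1)^{-1}$ on it. On $\mathcal H_1^\perp$ the operator $I+\chi G(\delta s)$ is Fredholm unless $\chi\in\{-2,\infty\}$. The analytic Fredholm theorem gives meromorphy off $\Sigma\cup\{0\}$.

If $\chi(0)$ is finite, it is positive and $R$ is holomorphic at $0$. Otherwise $q$ has a simple zero at $0$. Since $0$ is isolated in the spectrum of $G_0$ and $G(\delta s)-G_0=O(s^2)$, we get $R(s)=O(1/|s|)$.

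(ii) Put $G_e=\frac12\Pi_h+\Pi_1$ and $M=(q+G_e)^{-1}(G(\delta s)-G_e)$. Then $\|M\|_4\le C/|s-s_*|$. Let $d=\det_4(I+M)$ be the regularized determinant. By (i), $d\not\equiv0$. Carleman's inequalities [DS, §XI.9] give
$$|d(s)|+\|d(s)R(s)\|\le\exp(C|s-s_*|^{-4}).$$
In the variable $1/(s-s_*)$, the function $d$ is the product of an integer power, a function holomorphic and nonzero at infinity, and an entire function of order at most 4. The minimum modulus theorem for the last factor gives the radii.

(iii) The free resolvent bound [DZ, Theorem 3.1] gives
$$\|1_{\mathbb B}\,\mathcal G(s)\|\le C(1+|s|)e^{C\max(0,-\operatorname{Re}s)}. \tag{3}$$
The same bound holds for $G(\sigma)$, with constants depending only on $\Omega$. Since $|q(s)|\ge c|s|^2$ for large $s$, a Neumann series gives the first claim. A large resonance satisfies $c|\lambda|^2\le C(1+\delta|\lambda|)e^{C\delta|\operatorname{Re}\lambda|}$, which gives the second. ∎

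## 3. Tame points and the elliptic case

For a given $\delta$, call $s_*\in\Sigma$ *tame* if the following two conditions hold.

**(T1)** Every scalar function $f$ that is holomorphic in a punctured neighbourhood of $s_*$ and satisfies $|f|\le C\|R\|$ has at most a pole at $s_*$.

**(T2)** $(s-s_*)R(s)\to0$ strongly along some sequence $s\to s_*$.

Strong convergence becomes norm convergence after multiplication on the right by a compact operator. So at a tame point, for any compact operator $\iota$ with values in $\mathcal H$,
$$f\text{ holomorphic in a punctured neighbourhood},\quad |f|\le C\|R\iota\|\quad\Longrightarrow\quad f\text{ holomorphic at }s_*. \tag{4}$$
By Proposition 2.3(ii) and the maximum principle, every $f$ as in (T1) satisfies the a priori bound
$$|f(s)|\le\exp(C|s-s_*|^{-9/2}). \tag{5}$$

Near $s_*$ we use the notation
$$\kappa=-q(s_*)\in\{0,\tfrac12\},\qquad z=-q(s)-\kappa,\qquad A=G_0-\kappa,\qquad\sigma=\delta s .$$
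By (H), $z$ is a local coordinate at $s_*$, independent of $\delta$. We have
$$R(s)^{-1}=A-z+B^{1/2}N(\sigma)B^{1/2}.$$
We shall repeatedly use the identity
$$(L+SZS)^{-1}=L^{-1}-L^{-1}SZ\,(I+SL^{-1}SZ)^{-1}SL^{-1}. \tag{6}$$

**Proposition 3.1.** *Suppose that $\kappa=0$, or that $\kappa=\frac12$ and $\Omega$ is strictly convex. With finitely many exceptions in each bounded interval, every $\delta>0$ has the following property. There is a ray from $s_*$ such that $(s-s_*)R(s)$ is bounded and tends strongly to $0$ as $s\to s_*$ outside any sector around that ray. In particular, $s_*$ is tame.*

*Proof.* Let $\Pi$ be the projection onto $\ker A$. We first show that $B^{1/2}|A|^{-1/2}$ extends to a compact operator on $(\ker A)^\perp$.

For $\kappa=0$ this holds because $A$ is invertible on that space. In the convex case $K$ is elliptic with positive principal symbol. It therefore has finitely many nonpositive eigenvalues, with smooth eigenfunctions. So $\widetilde K=|K|+1_{\{0\}}(K)$ is an injective positive elliptic operator of order $-1$. Then $\Lambda^{-1}\widetilde K^{-1/2}$ is compact, and Lemma 2.2 gives the claim.

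Put $S=(|A|+\Pi B\Pi)^{1/2}$. It is injective, since $\ker A\cap\ker B=0$. We can write $B^{1/2}=US$, where $U$ is isometric on $\ker A$ and compact on its complement. Define
$$J=\operatorname{sgn}A+\sigma^2\Pi,\qquad Z=\sigma^2(U^*U-\Pi)+U^*\Theta(\sigma)U,\qquad L=JS^2-z .$$
Then $Z$ is compact and $R^{-1}=L+SZS$.

The operators $S$ and $L$ are diagonal in an orthonormal basis independent of $s$. Apart from eigenvalues bounded away from zero, the eigenvalues of $JS^2$ lie on one ray. This ray is $\sigma^2\mathbb R_+$ if $\kappa=0$, and $\mathbb R_-$ if $\kappa=\frac12$.

Let $z\to0$ outside a sector around the limiting ray. Then $|L|\ge c(S^2+|z|)$. So the following families are bounded and converge strongly:
$$zL^{-1}\to0,\qquad|z|^{1/2}SL^{-1}\to0,\qquad SL^{-1}S\to J(\delta s_*)^{-1}.$$
Hence $SL^{-1}SZ\to(J^{-1}Z)(\delta s_*)$ in norm.

The function $J^{-1}Z$ is entire in $\sigma$ and compact-valued. At $\sigma=0$ it equals $\Pi U^*U(I-\Pi)$, whose square is zero. So $I+J^{-1}Z$ is invertible outside a closed discrete subset of $\mathbb C$. If $\delta s_*$ avoids this set, (6) gives the stated behaviour of $R$, including (T2).

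Finally, (5) and the Phragmén–Lindelöf theorem in a narrow sector give (T1). ∎

## 4. The surface plasmon frequency for an arbitrary shape

**Proposition 4.1.** *Let $\varepsilon(s_*)=-1$. For every smooth $\Omega$, the point $s_*$ is tame for all $\delta$ outside a polar set.*

In this section $A=G_0-\frac12$. The point $s_*$ is neither real nor imaginary. By complex conjugation we may assume $\operatorname{Im}s_*^2>0$.

### 4.1 An averaging lemma

For a Hilbert–Schmidt operator $Z$ put
$$\Phi(Z)=\sum_n\log\big(1+\mu_n(Z)^2\big).$$
Ky Fan's inequalities state that $\mu_{2n-1}(Z+Z')\le\mu_n(Z)+\mu_n(Z')$ and $\mu_{2n-1}(ZZ')\le\mu_n(Z)\mu_n(Z')$. We use the following elementary rules.

* $\Phi(Z+Z')$ and $\Phi(ZZ')$ are at most $4\Phi(Z)+4\Phi(Z')$.
* Multiplying $Z$ by an operator of norm $c$ multiplies $\Phi$ by at most $\max(1,c^2)$.
* If $\mu_n(Z)\le cn^{-p}$ with $p>\frac12$, then $\Phi(Z)\le C_pc^{1/p}$.

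**Lemma 4.2.** *Let $\mathcal U\subset\mathbb C$ be a domain, $\sigma_0\in\mathcal U$, and $\mathcal K\subset\mathcal U$ compact. Let $\nu$ be a probability measure on $\mathcal K$ with*
$$\sup_{\tau\in\mathbb C}\int\log^+\frac1{|\sigma-\tau|}\,d\nu(\sigma)\le c. \tag{7}$$
*Let $M$ be holomorphic on $\mathcal U$ with Hilbert–Schmidt values, with $I+M(\sigma_0)$ invertible. Suppose that for some $h\ge1$,*
$$\sup_{\mathcal U}\Phi(M)\le h,\qquad\Phi\big((I+M(\sigma_0))^{-1}-I\big)\le h .$$
*Then $\int\log^+\|(I+M)^{-1}\|\,d\nu\le Ch$, where $C$ depends only on $\mathcal U,\mathcal K,\sigma_0,c$.*

*Proof.* Define $\widetilde M$ by $I+\widetilde M=(I+M(\sigma_0))^{-1}(I+M)$. Then $\widetilde M(\sigma_0)=0$ and $\Phi(\widetilde M)\le Ch$. Let $d=\det(I-\widetilde M^2)$, so that $d(\sigma_0)=1$.

Both $|d|$ and $|d|\,\|(I-\widetilde M^2)^{-1}\|$ are at most $\det(I+|\widetilde M^2|)\le e^{2\Phi(\widetilde M)}$; see [GK, Chapter V, §5]. Also $(I+\widetilde M)^{-1}=(I-\widetilde M)(I-\widetilde M^2)^{-1}$, and $\|Z\|\le e^{\Phi(Z)/2}$ for every $Z$. Hence, for a suitable constant $C_1$,
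$$\log^+\|(I+M)^{-1}\|\le v:=C_1h-\log|d| .$$

Choose domains with $\mathcal K\cup\{\sigma_0\}\subset\mathcal U''\Subset\mathcal U'\Subset\mathcal U$, and let $g$ be the Green function of $\mathcal U'$. By the Riesz decomposition, $v$ is a nonnegative harmonic function plus a sum of functions $g(\cdot,\tau)$.

For each of these summands, the $\nu$-integral is at most $C$ times the value at $\sigma_0$. For $\tau\in\overline{\mathcal U''}$ this follows from (7) and a positive lower bound for $g(\sigma_0,\tau)$. In all other cases it is Harnack's inequality. Therefore $\int v\,d\nu\le Cv(\sigma_0)=CC_1h$. ∎

### 4.2 The geometric estimate

The next lemma produces the gain from $O$ to $o$. On curved parts of the boundary, the relevant values of $K$ lie above the spectral window considered. On flat parts they lie below it.

**Lemma 4.3.** *Let $\mathsf P_r$ be the spectral projection of $A$ onto $\{r^{-2}<|A|\le r^{-3/4}\}$. Then, as $r\to\infty$,*
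$$\sum_n\log\big(1+r^2\mu_n(B^{1/2}\mathsf P_r)^4\big)=o(r).$$

*Proof.* Let $\mathsf P$ be the corresponding spectral projection of $K$. For large $r$, Lemma 2.2 gives $\mu_n(B^{1/2}\mathsf P_r)\le C\mu_n(\Lambda^{-1}\mathsf P)$. Fix $\ell>0$ and let $Q=1_{[0,\ell r]}(\Lambda^2)$, which has rank $O(r)$. We first prove
$$\|Q\mathsf P\|_2^2=o(r). \tag{8}$$

*Flat points.* Let $F\subset\partial\Omega$ be the closed set where $\mathrm{II}$ vanishes to infinite order. Take a local parametrization $X(u)$ and expand the kernel of $K^*$ in homogeneous terms about the diagonal. Each term of the full left symbol is then a sum of terms containing a factor $\partial^\gamma X(u)\cdot\mathbf n(u)$ with $|\gamma|\ge2$.

By the Gauss–Weingarten equations, these factors are combinations, with smooth coefficients, of $\mathrm{II}$ and its derivatives. So every term of the symbol vanishes to infinite order on $F$. By the composition formula, the same holds for $K$.

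It follows that $1_FK=1_FK'$ for some $K'$ of order $-8$, so $\mu_n(1_FK)\le Cn^{-4}$. Since $|K|>r^{-2}$ on the range of $\mathsf P$,
$$\|1_F\mathsf P\|_2^2\le\sum_n\min(1,Cr^2n^{-4})^2=O(r^{1/2}). \tag{9}$$

*Other points.* The set $\{\mathrm{II}=0\}\setminus F$ has area zero. Indeed, at each of its points some derivative of a component of $\mathrm{II}$ (possibly of order zero) vanishes and has nonzero gradient. So the set is covered by countably many smooth curves. Hence $k(x,\xi)\neq0$ for almost every $(x,\xi)$ with $x\notin F$.

Take $\psi\in C_c^\infty(\mathbb R;[0,1])$ equal to 1 near 0, and $\eta>0$. Let $\Psi$ be a classical operator of order 0 with principal symbol $\psi(|\xi|k/\eta)$. Then $I=\Psi+E_1K+E_{-1}$, where $E_j$ has order $j$. Thus
$$Q\mathsf P=QE_1K\mathsf P+QE_{-1}\mathsf P+Q\Psi1_F\mathsf P+Q\Psi1_{F^c}\mathsf P .$$
The first term has rank $O(r)$ and norm $O(r^{1/2}r^{-3/4})$. The second has squared Hilbert–Schmidt norm at most $C\|Q\Lambda^{-1}\|_2^2=O(\log r)$. The third is controlled by (9). So these three terms have squared Hilbert–Schmidt norms $o(r)$.

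For the fourth, let $\phi_j$ be the Laplace eigenfunctions spanning the range of $Q$. The pointwise local Weyl law [So, §5.2] gives, uniformly in $x$,
$$\frac1r\sum_j|\Psi^*\phi_j(x)|^2\longrightarrow(2\pi)^{-2}\int_{|\xi|^2\le\ell}\psi(|\xi|k(x,\xi)/\eta)^2\,d\xi .$$
The integral of the left side over $F^c$ is $r^{-1}\|Q\Psi1_{F^c}\|_2^2$. The integral of the right side over $F^c$ tends to 0 as $\eta\to0$. This proves (8).

*Conclusion.* Splitting with $Q$ and using Ky Fan's inequality,
$$\mu_n(\Lambda^{-1}\mathsf P)\le Cn^{-1}\|Q\mathsf P\|_2+(\ell r)^{-1/2}.$$
Since $\ell$ is arbitrary, $r\,\mu_{\lceil xr\rceil}(B^{1/2}\mathsf P_r)^2\to0$ for each $x>0$. By (2), this quantity is at most $C/x$. The function $\log(1+C^2/x^2)$ is integrable on $(0,\infty)$, so dominated convergence finishes the proof. ∎

### 4.3 Averaged resolvent bounds

Let $\nu$ be a probability measure on a compact interval $I_0\subset(0,\infty)$ satisfying (7). Write $\mathbb E$ for integration over $\delta$ with respect to $\nu$, at fixed $z$. For small $z$, the images of $\nu$ under $\delta\mapsto\sigma=\delta s(z)$ satisfy (7) uniformly, and their supports approach $I_0s_*$. An inverse that does not exist is given norm $+\infty$.

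**Lemma 4.4.** *For small non-real $z$:*

*(a) $\mathbb E\log^+\|R\|\le C/|\operatorname{Im}z|$.*

*(b) Let $\operatorname{Im}z<0$. Put $L=A-z+\sigma^2B$ and $W=B^{1/2}L^{-1}B^{1/2}$. Then*
$$\mathbb E\log^+\|(I+W\Theta)^{-1}\|\le C,\qquad\mathbb E\log^+\|R\|\le C+\log\frac1{|\operatorname{Im}z|}.$$

*(c) If $z\to0$ and $\arg z\to\theta\in(0,\pi)\setminus\{\arg s_*^2\}$, then $\mathbb E\log^+\|R\|=o(1/|z|)$.*

*Proof.* Put $X=B^{1/2}(A-z)^{-1}B^{1/2}$. By (6),
$$\|R\|\le C|\operatorname{Im}z|^{-2}\big(1+\|(I+XN(\sigma))^{-1}\|\big). \tag{10}$$

(a) The contribution of $\mathcal H_0\oplus\mathcal H_1$ to $X$ is bounded in Hilbert–Schmidt norm. By (2), the contribution of $\mathcal H_h$ has singular values at most $C/(n|\operatorname{Im}z|)$. So $\Phi(X)\le C/|\operatorname{Im}z|$. Apply Lemma 4.2 to $M=XN(\sigma)$ on a large disc, with $\sigma_0=0$.

(b) If $\operatorname{Im}\sigma^2>0$, then
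$$\operatorname{Im}\langle Lu,u\rangle=|\operatorname{Im}z|\,\|u\|^2+\operatorname{Im}\sigma^2\,\|B^{1/2}u\|^2 .$$
This identity and its analogue for $L^*$ show that $L$ is invertible, with
$$\|L^{-1}\|\le\frac1{|\operatorname{Im}z|},\qquad\|B^{1/2}L^{-1}\|,\ \|L^{-1}B^{1/2}\|\le\frac{1}{(|\operatorname{Im}z|\operatorname{Im}\sigma^2)^{1/2}},\qquad\|W\|\le\frac1{\operatorname{Im}\sigma^2}. \tag{11}$$
Choose $\sigma_0$ on the bisector of the quadrant containing $s_*$. Since $\Theta=O(\sigma^3)$, we have $\|W\Theta\|\le\frac12$ at $\sigma_0$ if $\sigma_0$ is small, uniformly in $z$. Apply Lemma 4.2 to $M=W\Theta$ on a relatively compact subdomain of the quadrant, with $h=O(1)$. This gives the first bound. The second follows from (6) and (11), since $R^{-1}=L+B^{1/2}\Theta B^{1/2}$.

(c) Let $r=1/|z|$ and $Y=B^{1/2}1_{[0,r^{-2}]}(|A|)B^{1/2}\ge0$. Write $X=-z^{-1}Y+X'$. We estimate $\Phi(X')$ on three parts of the spectrum of $A$.

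* Where $|A|\le r^{-2}$, we have $|(A-z)^{-1}+z^{-1}|\le2$. This contributes $O(1)$.
* Where $r^{-2}<|A|\le r^{-3/4}$, we have $|(A-z)^{-1}|\le Cr$. This contributes $o(r)$, by Lemma 4.3.
* Where $|A|>r^{-3/4}$, we have $|(A-z)^{-1}|\le2r^{3/4}$. As in (a), this contributes $O(r^{3/4})$.

Hence $\Phi(X')=o(r)$. Now write
$$I+XN=L_0+Z,\qquad L_0=I-\sigma^2z^{-1}Y,\qquad Z=X'N-z^{-1}Y\Theta .$$
We have $\mu_n(Y)\le C/n$ and $\mu_n(\Theta)\le Cn^{-1/2}$, so $\Phi(z^{-1}Y\Theta)=O(r^{2/3})$. Thus $\Phi(Z)=o(r)$, locally uniformly in $\sigma$.

The set $\{\sigma:\sigma^2\notin e^{i\theta}[0,\infty)\}$ consists of two half-planes. One of them contains $I_0s_*$. It also contains a point $\sigma_0$ with $\sigma_0^2=-i\rho^2$, for any $\rho>0$.

Since $\operatorname{Im}z>0$, we have $\operatorname{Im}X\ge0$, and so $\operatorname{Re}(I+\sigma_0^2X)\ge I$. Therefore
$$\|(I+\sigma_0^2X)^{-1}\|\le1,\qquad\|(I+\sigma_0^2X)^{-1}X\Theta(\sigma_0)\|\le2\rho^{-2}\cdot C\rho^3 .$$
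Fix $\rho$ small. Then $\|(I+XN(\sigma_0))^{-1}\|\le2$, uniformly in $z$.

Let $\mathcal U$ be a relatively compact subdomain of this half-plane containing $\sigma_0$ and $I_0s_*$. For large $r$, the argument of $\sigma^2/z$ stays away from 0 on $\mathcal U$. Since $Y\ge0$, the inverse $L_0^{-1}$ is uniformly bounded there.

Put $M=L_0^{-1}Z$. Then $\Phi(M)=o(r)$ on $\mathcal U$. At $\sigma_0$, the operator $(I+M)^{-1}-I=-(I+XN)^{-1}Z$ also has $\Phi=o(r)$. Since $(I+XN)^{-1}=(I+M)^{-1}L_0^{-1}$, Lemma 4.2 and (10) give (c). ∎

### 4.4 Proof of Proposition 4.1

Use the coordinate $w=i-1/z$, so that $\operatorname{Im}z=(\operatorname{Im}w-1)/|w-i|^2$. Define
$$m_\delta(w)=\min\big(\log^+\|R\|,\ |w|^5\big)$$
outside a fixed large disc, and $m_\delta=0$ inside it. Let
$$p(x)=\frac1{\pi^2x}\log\Big|\frac{1+x}{1-x}\Big| .$$
This function is positive, and $\int p(x)\log(2+|x|)\,dx<\infty$. Consider three conditions on $\delta$, where $r\to\infty$ through the integers:
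$$\liminf\frac1r\int_0^{2\pi}m_\delta(re^{i\theta})\,|\sin\theta|\,d\theta=0, \tag{12}$$
$$\liminf\frac1{\log r}\int_{\mathbb R}m_\delta(rx)\,p(x)\,dx<\infty, \tag{13}$$
$$\liminf\|(I+W\Theta)^{-1}\|<\infty\quad\text{along }z=-i/r. \tag{14}$$

**Step 1: the conditions hold outside a polar set.** Fix $\nu$ as in §4.3 and put $y=r\sin\theta$. By Lemma 4.4(a),
$$r^{-1}\,\mathbb E\,m_\delta(re^{i\theta})\,|\sin\theta|\le C|y|/|y-1| .$$
The right side is bounded for $y\notin[0,2]$. By parts (b) and (c), the left side tends to zero for almost every $\theta$. The angles with $y\in[0,2]$ contribute at most
$$Cr^{-3}\int_0^2\min\big(r^2/|y-1|,\ r^5\big)\,dy=O(r^{-1}\log r).$$
So the average of the quantity in (12) tends to zero.

For real $w$, part (b) gives $\mathbb E\,m_\delta(w)\le C\log(2+|w|)$. So the average of the quantity in (13) is bounded. Part (b) also bounds the average of $\log^+$ of the quantity in (14). By Fatou's lemma, (12)–(14) hold for $\nu$-almost every $\delta$.

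The set where one of them fails is Borel and does not depend on $\nu$. If it were not polar, it would contain a non-polar compact set. The equilibrium measure of that compact set satisfies (7) for some $c$ [Ra, §3.3], which is a contradiction.

**Step 2: (12) and (13) imply (T1).** Let $f$ be as in (T1), regarded as a function of $w$. Choose a large circle, and a constant $c$ exceeding $\log|f|$ on it. Let $u=(\log|f|-c)^+$ outside the circle and $u=0$ inside. Then $u$ is continuous and subharmonic on $\mathbb C$. By (5), $u\le C+m_\delta$.

For $\operatorname{Im}w\ne0$ and $r\ge2|w|$, the Poisson formula for a half-disc gives
$$u(w)\le\frac{|\operatorname{Im}w|}\pi\int_{\mathbb R}\frac{u(x)}{|x-w|^2}\,dx+\frac{C|\operatorname{Im}w|}r\int_0^{2\pi}u(re^{i\theta})|\sin\theta|\,d\theta .$$
By (12), the last term can be dropped. Averaging the remaining inequality over a circle gives
$$\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta\le\int_{\mathbb R}u(rx)\,p(x)\,dx .$$
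By (13), this is $O(\log r)$ along a sequence of radii. Since $u$ is nonnegative and subharmonic, $|f|\le r^C$ on the corresponding circles $|w|=r/2$. By Cauchy's estimates, $f$ has at most a pole.

**Step 3: (14) implies (T2).** Let $L_*=A+(\delta s_*)^2B$. If $L_*^*u=0$, taking imaginary parts gives $Bu=0$. Then $Au=0$, and so $u=0$ by Lemma 2.1. Hence $L_*$ has dense range.

Along $z=-i/r$ we have $L-L_*=O(|z|)$, so $L^{-1}L_*$ is bounded by (11). The bounded families $zL^{-1}$ and $|z|^{1/2}B^{1/2}L^{-1}$ therefore tend to zero on a dense set, and hence strongly. By (6),
$$R=L^{-1}-L^{-1}B^{1/2}\Theta\,(I+W\Theta)^{-1}B^{1/2}L^{-1}.$$
So $zR\to0$ strongly along the subsequence supplied by (14). ∎

## 5. Proof of Theorem 1

Tameness removes the singularities at $\Sigma$. It remains to exclude entire solutions. Liouville's theorem is not available, because we have no useful bound on $R$ as $\operatorname{Re}s\to-\infty$. We vary $\delta$ again, now in the complex plane.

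Write $\chi=a/b$ with coprime real polynomials, where $b$ is monic of degree $m$. The polynomial $a+2b$ has degree $m$ and no real roots, so $m\ge2$. Put
$$T_\delta(s)=b(s)+a(s)G(\delta s),\qquad\text{so that}\quad R=aT_\delta^{-1}.$$
Let $n_\varrho(\delta)$ be the dimension of the space of functions $u$ in the Hardy space $H^2(\{|s|<\varrho\};\mathcal H)$ for which $T_\delta u$ is a polynomial of degree less than $m$. It is nonincreasing in $\varrho$.

**Proposition 5.1.** *There is a closed polar set in $\mathbb C$, not containing $0$, outside which $n_\varrho(\delta)=0$ for all sufficiently large $\varrho$.*

*Proof.* **Step 1: a Fredholm problem.** Write
$$s^{-m}T_\delta=F_0\,(I+M_\delta),\qquad F_0=s^{-m}(b+aG_0).$$
The function $F_0$ is a polynomial in $1/s$, and $F_0(\infty)=I+\chi_\infty G_0$. So $F_0$ is invertible for $\varrho_0\le|s|\le\infty$, for some $\varrho_0$. For finite $s$ in this region, $M_\delta(s)$ is Hilbert–Schmidt and holomorphic in $(\delta,s)$.

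If $\delta s\ge0$, then $0\le G(\delta s)\le I$, so $T_\delta(s)$ is invertible when in addition $|s|$ is large. By the analytic Fredholm theorem, for each $\delta$ the operator $T_\delta$ is invertible on all but countably many circles $|s|=\varrho>\varrho_0$. Also $T_\delta(s)^{-1}$ is jointly meromorphic for $|s|>\varrho_0$.

On such a circle, $n_\varrho(\delta)$ is the dimension of the kernel of the Toeplitz operator $\mathcal T_\delta$ with symbol $s^{-m}T_\delta$. This operator is the product of the Toeplitz operators with symbols $F_0$ and $I+M_\delta$. The first is invertible. The second is Fredholm, because Hankel operators with continuous compact-valued symbols are compact.

Hence $n(\delta)=\lim_{\varrho\to\infty}n_\varrho(\delta)$ is finite, is attained for large $\varrho$, and equals the dimension of the space of entire solutions. It is upper semicontinuous: for a suitable $\varrho$ and all $\delta$ near $\delta_1$,
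$$n(\delta)\le n_\varrho(\delta)\le n_\varrho(\delta_1)=n(\delta_1).$$
Since $M_0=0$, we have $n=0$ near $\delta=0$.

**Step 2: propagation.** Let $\mathcal U\ni0$ be a domain on which $n\le j$, where $j\ge1$. The set $\mathcal Z=\{\delta\in\mathcal U:n(\delta)=j\}$ is relatively closed. Suppose that it is non-polar in every neighbourhood of some $\delta_1\in\mathcal U$. We claim that it contains a neighbourhood of $\delta_1$.

Choose $\varrho$ as in Step 1 with $n_\varrho(\delta_1)=j$. On a small disc $\mathcal U'$ around $\delta_1$, Lyapunov–Schmidt reduction identifies $\ker\mathcal T_\delta$ with the kernel of a holomorphic matrix with $j$ columns. That matrix vanishes on $\mathcal Z\cap\mathcal U'$, and hence identically. So $\ker\mathcal T_\delta$ has a holomorphic basis of $j$ elements on $\mathcal U'$.

Let $u_\delta$ be one of them, let $v\in\mathcal H$, and put $f(\delta,s)=\langle u_\delta(s),v\rangle$. Since $T_\delta u_\delta$ is a polynomial, $f$ extends meromorphically to $\mathcal U'\times\mathbb C$. Let $\mathcal Y$ be its hypersurface of poles.

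For $\delta\in\mathcal Z$ the function $u_\delta$ is entire. So the fibre $\mathcal Y_\delta$ is empty, except possibly for the countably many $\delta$ lying under points of indeterminacy of $f$.

The complement of $\mathcal Y$ is pseudoconvex. By Hartogs' theorem, $-\log\operatorname{dist}(0,\mathcal Y_\delta)$ is therefore subharmonic or identically $-\infty$ [Hö, §2.6]. It equals $-\infty$ on a non-polar set, so $\mathcal Y$ is empty. As $v$ is arbitrary, every $u_\delta$ is entire. Thus $\mathcal U'\subset\mathcal Z$, as claimed.

The set of such points $\delta_1$ is consequently open and closed in $\mathcal U$. It does not contain $0$, so it is empty. Hence $\mathcal Z$ is polar.

**Step 3: induction.** A relatively closed polar set does not disconnect a domain [Ra, §3.6]. So Step 2 applies to $\mathcal U\setminus\mathcal Z$ with $j-1$ in place of $j$. Since $n$ is bounded on every disc, the closed set $\{n\ge1\}$ is polar. ∎

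**Proof of Theorem 1.** Let $\mathcal E$ consist of the positive $\delta$ that are exceptional in Proposition 5.1, or for which some point of $\Sigma$ is not tame. By Propositions 3.1, 4.1 and 5.1, it is polar. Fix $\delta\notin\mathcal E$, and choose $\varrho$ with $n_\varrho(\delta)=0$.

Suppose that $\varphi\in\mathcal H$ is orthogonal to $E(0)|_D$ for all QNMs with $0<|\lambda|<2\varrho$. By (1),
$$E(0)|_D=\operatorname{Res}_{s=\lambda}\,b(s)T_\delta(s)^{-1}f(s),\qquad b(\lambda)\neq0 .$$
Taking $f=(s-\lambda)^jv/b$ with $j\ge0$ shows that $\langle T_\delta(s)^{-1}v,\varphi\rangle$ has no pole at $\lambda$, for every $v$. Since $T_\delta(s)^*=T_\delta(\bar s)$, the function $T_\delta(s)^{-1}\varphi$ is holomorphic in $\{0<|s|<2\varrho\}\setminus\Sigma$.

By (4), with $\iota$ of rank one, it is also holomorphic at the points of $\Sigma$ in this disc. By Proposition 2.3(i), it has at most a simple pole at $0$. So $u(s)=sT_\delta(s)^{-1}\varphi$ is holomorphic for $|s|<2\varrho$, and $T_\delta u=s\varphi$ has degree less than $m$. Since $n_\varrho(\delta)=0$, we get $u=0$ and hence $\varphi=0$. ∎

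If $\Omega$ is strictly convex, Proposition 3.1 covers every point of $\Sigma$. Neither it nor Proposition 5.1 has exceptional sizes near $0$. This proves **Theorem 3(a)**.

## 6. The time domain

Let $\chi_\infty=0$. The evolution system is a bounded perturbation of the vacuum Maxwell system. So $E^{\rm sc}$ is exponentially bounded, and it is the inverse Laplace transform of $\widehat E^{\rm sc}$.

By (3) and Proposition 2.3(iii), $\|1_{\mathbb B}\,\mathcal G R\|=O(1/|s|)$ at infinity in vertical strips. The entire function $\hat e$ is bounded in such strips. On each vertical line its $L^2$ norm is at most $C\|e\|$.

We may therefore move the inversion contour to $\operatorname{Re}s=-\beta$. Let $\Delta_*$ be small discs around the points $s_*\in\Sigma$, with no resonance on their boundaries. Write $F_t(s)=e^{st}\widehat E^{\rm sc}(s)$. Then
$$E^{\rm sc}(t)=\sum_{\substack{\operatorname{Re}\lambda>-\beta\\ \lambda\notin\bigcup\Delta_*}}\operatorname{Res}_\lambda F_t+\sum_{s_*\in\Sigma}\frac1{2\pi i}\oint_{\partial\Delta_*}F_t\,ds+O\big(e^{-\beta t}\|e\|\big). \tag{15}$$
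The first sum is finite. The remainder is the integral over $\operatorname{Re}s=-\beta$, estimated by Cauchy–Schwarz, and it does not depend on the discs.

### Proof of Theorem 2

Let $\iota:H^1(D)\to L^2(D)$ be the compact embedding. Given $n$, take each $\Delta_*$ of radius $\rho\le1/(2n)$, small enough that the doubled discs are disjoint. Outside the discs $\Delta_*$, set $w_{n,\lambda}=1$.

Fix $s_*$. Let $\mathcal X$ be the Banach space of continuous functions on the circle $|\tau-s_*|=2\rho$ with values in $\mathcal L(H^1,L^2)$. Define an $\mathcal X$-valued meromorphic function on $0<|s-s_*|<2\rho$ by
$$\mathcal R(s)(\tau)=\frac{R(s)\iota}{\tau-s}.$$
Put
$$Y=\frac1{2\pi i}\oint_{\partial\Delta_*}\mathcal R\,ds,\qquad Y_w=\sum_{\lambda\in\Delta_*}\operatorname{Res}_\lambda(w_\lambda\mathcal R),$$
where $w=(w_\lambda)$ is any finitely supported family of polynomials indexed by the resonances.

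Suppose that $\ell\in\mathcal X^*$ annihilates every $Y_w$. Then $\ell(\mathcal R(s))$ has no poles in $\Delta_*\setminus\{s_*\}$, and it is bounded by $C\|R(s)\iota\|$. By (4) it is holomorphic in $\Delta_*$, so $\ell(Y)=0$. By the Hahn–Banach theorem, there is $w$ with $\|Y-Y_w\|_{\mathcal X}\le1$.

Set $w_{n,\lambda}=w_\lambda$ in $\Delta_*$. These choices depend only on the particle and $n$, and they satisfy statements 1 and 2.

Apply Cauchy's formula to $\tau\mapsto e^{\tau t}\mathcal G(\tau)R(s)\iota\,\hat e(\tau)$, with $s$ fixed. This gives
$$\frac1{2\pi i}\oint_{\partial\Delta_*}F_t\,ds-\sum_{\lambda\in\Delta_*}\operatorname{Res}_\lambda(w_\lambda F_t)=-\frac1{2\pi i}\oint_{|\tau-s_*|=2\rho}e^{\tau t}\,\mathcal G(\tau)\,(Y-Y_w)(\tau)\,\hat e(\tau)\,d\tau .$$
The right side has $L^2(\mathbb B)$ norm at most $Cn^{-1}e^{-(\alpha-1/n)t}\|e\|_{L^2(0,t_0;H^1)}$. Together with (15), this proves statement 3. ∎

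### Proof of Theorem 3(b)

Let $\delta$ be non-exceptional in Proposition 3.1 for every point of $\Sigma$. Choose $c_*$ so that $\zeta=c_*/(s-s_*)$ is positive on the ray of that proposition. Choose $\Delta_*$ so small that all its resonances lie in the sector $|\arg\zeta|<\pi/20$. Let $\mathcal C$ be the boundary of the part of $\Delta_*$ in this sector.

In the closed sector, $|w_\eta|\le\exp(-|\eta\zeta|^5/\sqrt2)$. By Proposition 2.3(ii), the integrals of $w_\eta F_t$ over the arcs $|s-s_*|=\rho_j$ tend to zero. So the residue series in $\Delta_*$, grouped by these radii, converges to $\frac1{2\pi i}\int_{\mathcal C}w_\eta F_t\,ds$.

On $\mathcal C$,
$$\big|w_\eta-(1+\eta\zeta)^{-1}\big|\le C\min\big(|\eta\zeta|,|\eta\zeta|^{-1}\big).$$
By Proposition 3.1, $\|F_t(s)\|=o(|s-s_*|^{-1})$ as $s\to s_*$ outside the open sector, uniformly in $t\ge0$. Therefore, as $\eta\to0$,
$$\int_{\mathcal C}\big(w_\eta-(1+\eta\zeta)^{-1}\big)F_t\,ds\longrightarrow0 .$$
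The residue theorem in the rest of $\Delta_*$ gives
$$\frac1{2\pi i}\Big(\oint_{\partial\Delta_*}-\int_{\mathcal C}\Big)\frac{F_t(s)}{1+\eta\zeta}\,ds=-\eta c_*F_t(s_*-\eta c_*)\longrightarrow0 .$$
Finally, $(1+\eta\zeta)^{-1}\to1$ uniformly on $\partial\Delta_*$. So the weighted series tends to $\frac1{2\pi i}\oint_{\partial\Delta_*}F_t\,ds$, uniformly in $t\ge0$. Inserting this in (15) completes the proof. ∎
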